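\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{{\{0,1\}^\mathbb{N}}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\spe}{\mathrm{SPE}}
\newcommand{\ATR}{\mathrm{ATR}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Cl}{\mathcal{A}}
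\newcommand{\E}{\mathfrak{E}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}

\title{Weihrauch degrees of finding subgame-perfect equilibria\\ beyond antagonistic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the problem of finding subgame-perfect equilibria in multi-player infinite sequential games with lower semicontinuous payoffs. It is Weihrauch equivalent to backward induction on possibly ill-founded trees, and the corresponding existence theorem is equivalent to $\ATR$. In particular, there is a computable two-player game on the binary tree, with three outcomes and open upper sets, that has subgame-perfect equilibria but no hyperarithmetical one. For linear preferences we obtain a trichotomy, governed by two patterns on three outcomes. We also extend Le Roux's characterization of the linear preferences that guarantee subgame-perfect equilibria from $\Delta^0_2$-games to all Borel games.
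\end{abstract}

\section{Overview}
We ask how hard it is to find a subgame-perfect equilibrium of an infinite sequential game when the interests of the players are not strictly opposed. \name{Le Roux} and \name{Pauly} \cite{lp-weihrauch} proposed the Weihrauch degree as a test of whether players could attain a given solution concept. They studied games on the binary tree with linear preferences, and measured a game by its \emph{upper sets}, the sets of plays that some player likes at least as much as some outcome. If these are open or closed, one application of the limit operator yields a Nash equilibrium, for any number of players. One limit also yields a subgame-perfect equilibrium if there are two antagonistic players, and each further level of the difference hierarchy costs one further limit.

Subgame-perfect equilibria are known to exist well beyond the antagonistic case. \name{Flesch}, \name{Kuipers}, \name{Mashiah-Yaakovi}, \name{Schoenmakers}, \name{Solan} and \name{Vrieze} \cite{flesch} proved that games with finitely many players and bounded lower semicontinuous payoffs have pure subgame-perfect $\varepsilon$-equilibria, and exact ones if the payoffs have finite range. \name{Le Roux} \cite{leroux} characterized the linear preferences for which all $\Delta^0_2$-games have subgame-perfect equilibria. Both proofs proceed by transfinite iteration. We know of no earlier work on the computational content of these theorems.

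We classify both, and the answer lies far above the degrees in \cite{lp-weihrauch}. Let $\BI$ (backward induction) be the problem of assigning locally consistent truth values to the nodes of a countably branching and-or tree, which need not be well-founded. Let $\spe_\Op$ be the problem of finding a subgame-perfect equilibrium of a game on the binary tree with finitely many players, finitely many outcomes and open upper sets.

\begin{theorem*}
$\spe_\Op \equivW \BI$ and $\UC_\Baire \leW \BI \leW \C_\Baire$. The lower bound holds already for two players and three outcomes.
\end{theorem*}

\begin{theorem*}
Over $\ACA$, the existence of subgame-perfect equilibria for finite-range lower semicontinuous payoffs on countable trees is equivalent to $\ATR$.
\end{theorem*}

So every proof of the theorem in \cite{flesch} needs the strength of transfinite recursion, even on the binary tree. There is a computable game in which every subgame-perfect equilibrium computes every hyperarithmetical set, and subgame-perfect equilibria cannot be selected in a Borel way. In contrast, a single limit suffices if the upper sets are closed instead of open.

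For linear preferences we can say exactly what causes this behaviour. Consider the following two patterns, for players $a,b$ and outcomes $x,y,z$:
\[
\begin{array}{ll}
\text{the \emph{killer} of \cite{leroux}:} & z \prec_a y \prec_a x \ \text{ and } \ x \prec_b z \prec_b y,\\[2pt]
\text{the \emph{bargaining pattern}:} & z \prec_a y \prec_a x \ \text{ and } \ z \prec_b x \prec_b y.
\end{array}
\]
In the second, both players want an agreement, but not the same one.

\begin{theorem*}
Fix linear preferences of finitely many players over finitely many outcomes.
\begin{enumerate}
\item If they contain the killer, some game whose upper sets are open or closed has no subgame-perfect equilibrium.
\item If they contain the bargaining pattern but not the killer, finding subgame-perfect equilibria is equivalent to $\BI$. This holds for open upper sets, for each finite level of the difference hierarchy, and for all of $\Delta^0_2$.
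\item If they contain neither, $n$ limits suffice at level $n$ of the difference hierarchy.
\end{enumerate}
\end{theorem*}

Case 1 is known \cite{solan,leroux}. In the other two cases, the restriction to $\Delta^0_2$ in \cite{leroux} turns out to be unnecessary for existence.

\begin{theorem*}
A family of linear preferences guarantees subgame-perfect equilibria in all Borel games iff it contains neither an infinite ascending chain nor the killer.
\end{theorem*}

The hardness of $\spe_\Op$ comes from a short coding argument. Most of the work lies in the matching upper bounds. They rest on Lemma \ref{lem:invariant}, which turns a proof by transfinite elimination with an arithmetical invariant into a single call to $\BI$.

\section{Fundamentals}
\subsection{Background on Weihrauch reducibility}
We refer to \cite{bgp} for represented spaces and Weihrauch degrees, and to \cite{simpson} for reverse mathematics. For multivalued functions, $f \leqW g$ means that there are computable $H,K$ with the following property: $H$ maps each name $p$ of an $f$-instance to a name of a $g$-instance, and $K$ maps $p$ together with any name of a solution of the latter to a name of a solution of the former. The $n$-fold composition $\lim^{(n)}$ of the limit operator is equivalent to the $n$-th Turing jump, and $\lim^{(n)} \times \lim^{(n)} \equivW \lim^{(n)}$.

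The problem $\C_\Baire$ asks for a path through an ill-founded tree on $\N$, and $\UC_\Baire$ is its restriction to trees with a single path. Computable instances of $\UC_\Baire$ have hyperarithmetical solutions. \name{Kihara}, \name{Marcone} and \name{Pauly} \cite{kmp} showed that $\UC_\Baire$ is equivalent to \emph{$\Sigma^1_1$-separation}: given trees $S_n,T_n$ that are never both ill-founded, find a set containing each $n$ with $T_n$ ill-founded and no $n$ with $S_n$ ill-founded. Over $\ACA$, the statement that such sets always exist is equivalent to $\ATR$ \cite[Theorem V.5.1]{simpson}.

\name{Avigad} \cite{avigad} showed that $\ATR$ is also equivalent to the existence of fixed points of positive arithmetical operators. \name{Suzuki} and \name{Yokoyama} \cite{suzuki} studied the problem $\FP$ of finding a fixed point of a positive $\Sigma^0_2$-operator.

\subsection{Background on infinite sequential games}
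A \emph{game} consists of a set $A$ of players, a map $d : \{0,1\}^* \to A$ naming the owner of each node, a set $O$ of outcomes, a map $v : \Cantor \to O$, and a total preorder $\preceq_a$ on $O$ for each $a \in A$. The preferences are \emph{linear} if each $\preceq_a$ is antisymmetric. The \emph{upper sets} of the game are the sets $\{p \mid o \preceq_a v(p)\}$. We write $p_{\leq n}$ for the prefix of length $n$ of a play $p$.

A \emph{profile} $\sigma$ selects a child $\sigma(h)$ of each node $h$. The \emph{$\sigma$-play from $h$} passes through $h$ and follows $\sigma$ from there on. A \emph{deviation of $a$ at $h$} is a play through $h$ which, from $h$ on, follows $\sigma$ at all nodes not owned by $a$. The profile is a \emph{subgame-perfect equilibrium} (SPE) if no player $a$ strictly prefers the outcome of one of her deviations at some $h$ to the outcome of the $\sigma$-play from $h$. For real-valued payoffs, it is an \emph{$\varepsilon$-SPE} if no such deviation gains more than $\varepsilon$.

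We use the following consequence of Borel determinacy \cite{martin}.

\begin{fact}[\name{Le Roux} and \name{Pauly} \cite{lp-equilibria}]\label{fact:antagonistic}
Every two-player game with finitely many outcomes, mutually inverse linear preferences and Borel upper sets has an SPE.
\end{fact}

The absence of the killer has a structural description.

\begin{fact}[\name{Le Roux} \cite{leroux}]\label{fact:blocks}
If a family of linear preferences does not contain the killer, then $O$ can be partitioned into a linearly ordered family of \emph{blocks} as follows. Every player prefers every outcome in a higher block to every outcome in a lower one. On each block, any two preferences are equal or inverse to each other. On each block with more than one element, both orientations occur.
\end{fact}

\subsection{Defining the problems of interest}
In all statements about Weihrauch degrees, $A$ and $O$ are finite. Let $\Op$ and $\Cl$ denote the open and the closed sets. Let $\E_n$ consist of the $n$-th level of the difference hierarchy together with its dual class, so that $\E_1 = \Op \cup \Cl$. A $\Delta^0_2$-set is named by $\Sigma^0_2$-names for it and its complement. A \emph{$\Gamma$-game} is given by $A$, $O$, $d$, the preferences, and $\Gamma$-names for all upper sets. We consider the following problems:
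\begin{enumerate}
\item $\spe_\Op$ and $\spe_\Cl$ map an $\Op$-game, respectively an $\Cl$-game, to an SPE. Ties in the preferences are allowed.
\item $\spe^{\varepsilon}_{\mathrm{lsc}}$ receives a rational $\varepsilon > 0$ and a game with lower semicontinuous payoffs $u_a : \Cantor \to [0,1]$, given by the open sets $\{u_a > r\}$ for rational $r$. It returns an $\varepsilon$-SPE.
\item For a fixed family $P$ of linear preferences, $\spe^P_\Gamma$ maps a $\Gamma$-game with these preferences to an SPE.
\item $\spe^{ap}_\Gamma$ maps a two-player $\Gamma$-game with mutually inverse linear preferences to an SPE. It is shown in \cite{lp-weihrauch} that $\spe^{ap}_{\E_n} \equivW \lim^{(n)}$.
\end{enumerate}

\begin{definition}
A \emph{formula} is a tree of sequences over $\N$, not necessarily well-founded. Each node $w$ is either a leaf marked $0$ or $1$, or is marked $\vee$ or $\wedge$ and has the children $wn$ for all $n \in \N$. An \emph{evaluation} is a map $\ell$ from the nodes to $\{0,1\}$ that agrees with the marks at the leaves, satisfies $\ell(w) = \max_n \ell(wn)$ at $\vee$-nodes, and satisfies $\ell(w) = \min_n \ell(wn)$ at $\wedge$-nodes. The problem $\BI$ maps a formula to its evaluations.
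\end{definition}

The evaluations are the fixed points of a positive $\Sigma^0_2$-operator. Hence they exist by the Knaster--Tarski theorem, and $\BI \leqW \FP$.

\section{The computational content of backward induction}\label{sec:bi}
We adopt three conventions for writing formulas.
\begin{itemize}
\item Finite and empty disjunctions and conjunctions are obtained by padding with leaves. Negations are allowed, too. As a formula is a tree, we can remove them by dualizing every node that lies below an odd number of negations, which flips the value of that node.
\item An arithmetical statement about a parameter $X$ translates, computably in $X$, into a formula of finite depth. Every evaluation assigns to it the truth value of the statement. Thus disjunctions may range over arithmetically defined index sets, and we may assume that an evaluation provides any fixed finite jump of $X$.
\item Countably many formulas can be evaluated at once by forming their disjunction.
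\end{itemize}
Two occurrences of the same ill-founded subformula may well receive different values. This is the main obstacle to using $\BI$. \name{Goh} \cite{goh} met a similar one in his analysis of K\H{o}nig's duality theorem.

An \emph{arena} consists of a decidable set $Q$ of positions and, for each $q \in Q$, a set $M(q)$ of finite subsets of $Q$, called moves. Here $M$ is defined arithmetically from a parameter. For $\Lambda \subseteq Q$ let
\[\Phi(\Lambda) = \{q \in Q \mid \exists m \in M(q)\ \ m \subseteq \Lambda\}.\]
For $r,q \in Q$, let $L(r,q)$ be the formula obtained by unfolding the equation
\[L(r,q) = \bigvee_{m \in M(q)} \ \bigwedge_{s \in m} \neg L(s,r)\]
forever. This is the stage comparison of \name{Moschovakis} \cite{moschovakis}. Its intended meaning is that $r$ is removed strictly before $q$ when $\Phi$ is iterated starting from $Q$. An evaluation need not respect this meaning.

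Fix an evaluation of a formula that contains all $L(r,q)$. Write $r < q$ if \emph{some} occurrence of $L(r,q)$ has value $1$, and write $q \leq r$ if \emph{some} occurrence of $L(r,q)$ has value $0$. These two relations are enumerable from the evaluation. They need not be orders, but the definition of an evaluation immediately gives:
\begin{description}
\item[(T)] For all $r,q$ we have $r < q$ or $q \leq r$.
\item[(A)] If $r < q$, then there is $m \in M(q)$ such that $r \leq s$ for all $s \in m$.
\item[(B)] If $q \leq r$, then every $m \in M(q)$ contains some $s$ with $s < r$.
\end{description}

\begin{proposition}\label{prop:position}
$\UC_\Baire \leW \BI \leW \C_\Baire$. Moreover, there is a computable formula each of whose evaluations computes every hyperarithmetical set.
\end{proposition}
\begin{proof}
Given countably many non-empty trees, let $Q$ be the disjoint union of their nodes, and let $M(q)$ consist of the singletons $\{q'\}$ with $q'$ a child of $q$. Suppose that an infinite path starts at $q$, but none starts at $r$. If $q \leq r$, then (B) gives $q' < r$ for the next node $q'$ on the path. If $q < r$, then (A) gives $q \leq r'$ for some child $r'$ of $r$. Alternating these two steps would produce an infinite path starting at $r$. So neither $q \leq r$ nor $q < r$ holds. That is,
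\begin{equation}\label{eq:compare}
L(r,q) \text{ has value } 1 \quad\text{and}\quad L(q,r) \text{ has value } 0.
\end{equation}
Applying this to the roots of $S_n$ and $T_n$ solves $\Sigma^1_1$-separation. Hence $\UC_\Baire \leqW \BI$.

Now take all primitive recursive trees. If $H$ is hyperarithmetical, we can compute from $n$ two such trees, of which only the first is well-founded if $n \in H$, and only the second otherwise. By \eqref{eq:compare}, every evaluation computes $H$. A hyperarithmetical evaluation would thus compute its own jump. So there is none, and $\BI \not\leqW \UC_\Baire$.

Being an evaluation is an arithmetical condition, so $\BI \leqW \C_\Baire$. Assume that $H,K$ witness the converse reduction. As every formula has an evaluation, a computable tree $T$ is then ill-founded iff $H(T)$ names a formula and $K(T,\ell)$ is a path through $T$ for all its evaluations $\ell$. This is a $\Pi^1_1$-condition, which contradicts the $\Sigma^1_1$-completeness of ill-foundedness.
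\end{proof}

Call a property $I$ of subsets of $Q$ an \emph{invariant} if $I(Q)$ holds, $I(\Lambda)$ implies $I(\Phi(\Lambda))$, and $I$ passes to intersections of countable $\subseteq$-chains. The greatest fixed point of $\Phi$ satisfies every invariant, but it can be $\Sigma^1_1$-complete. The next lemma provides a substitute for it.

\begin{lemma}\label{lem:invariant}
Let fixed arithmetical formulas define, from a parameter $X$, the moves of an arena and an invariant $I$. From $X$ we can compute a formula such that from $X$ and any evaluation of it we can enumerate a set $W \subseteq Q$ with these properties:
\begin{enumerate}
\item $W \subseteq \Phi(W)$.
\item If a finite set $R \subseteq Q$ meets every set satisfying $I$, then $R$ meets $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $I(\Lambda)$ as a formula of finite depth over the atoms $s \in \Lambda$. Let $J(r)$ be the result of replacing each such atom by a copy of $L(r,s)$. We evaluate all $L(r,q)$ and all $J(r)$.

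Write $r \sqsubseteq q$ if a finite, possibly empty, chain of $<$-steps and $\leq$-steps leads from $r$ up to $q$. Write $r \sqsubset q$ if there is such a chain with at least one $<$-step. By (T), the relation $\sqsubseteq$ is a total preorder. Put
\[\Lambda_r = \{s \mid r \sqsubseteq s\}, \qquad \Lambda_r^+ = \{s \mid r \sqsubset s\}.\]

\emph{Claim 1: $\Lambda_r^+ \subseteq \Phi(\Lambda_r)$ for every $r$.}
Let $r \sqsubseteq t < t_0 \leq t_1 \leq \dots \leq t_k = q$. We show $q \in \Phi(\Lambda_r)$ by induction on $k$. By (A) there is $m \in M(t_0)$ with $t \leq s$ for all $s \in m$. If $k = 0$, we are done. Otherwise, (B) applied to $t_0 \leq t_1$ gives some $s \in m$ with $s < t_1$. Then $r \sqsubseteq s < t_1 \leq \dots \leq t_k$, and the induction hypothesis applies.

Call $r$ \emph{looping} if there is some $t$ with $t \sqsubset t \sqsubseteq r$.

\emph{Claim 2: If $r$ is not looping, then}
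\begin{enumerate}
\item[(i)] \emph{the value of $J(r)$ is the truth value of $I(\Lambda_r^+)$,}
\item[(ii)] $\Lambda_r^+ = \Phi(\Lambda_r)$,
\item[(iii)] \emph{$\Lambda_r = \bigcap_{t \sqsubset r} \Lambda_t^+$, and these sets form a chain. The empty intersection is $Q$.}
\end{enumerate}
If an occurrence of $L(r,s)$ has value $1$, then $s \in \Lambda_r^+$. If it has value $0$, then $s \leq r$, so $s \notin \Lambda_r^+$ because $r \not\sqsubset r$. Thus all atoms in $J(r)$ get their intended values, and (i) follows. For (ii), let $m \in M(s)$ with $m \subseteq \Lambda_r$. If $s \leq r$, then (B) gives $s' \in m$ with $r \sqsubseteq s' < r$, which is impossible. So $r < s$ by (T). The other inclusion is Claim 1. In (iii), the inclusion from left to right is clear. If $s \notin \Lambda_r$, then $s < r$ by (T), and $s \notin \Lambda_s^+$ because $r$ is not looping. The sets form a chain because $\sqsubseteq$ is total.

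Call $r$ \emph{bad} if it is looping or $J(r)$ has value $0$. The bad positions can be enumerated.

\emph{Claim 3: For every bad $r$ there is a bad $t \sqsubset r$.}
If $t \sqsubset t \sqsubseteq r$, then this $t$ will do. If $r$ is not looping, then $I$ fails for $\Lambda_r^+$ by (i). As $I$ is an invariant, it fails for $\Lambda_r$ by (ii), and then for some $\Lambda_t^+$ with $t \sqsubset r$ by (iii). This $t$ is not looping either, so it is bad by (i).

Let $W$ be the union of the sets $\Lambda_r$ over all bad $r$. It can be enumerated. If $q \in \Lambda_r$ with $r$ bad, take a bad $t \sqsubset r$. Then $q \in \Lambda_t^+ \subseteq \Phi(\Lambda_t) \subseteq \Phi(W)$, which proves the first property.

For the second, note that $R$ is non-empty, and let $q$ be a $\sqsubseteq$-greatest element of $R$. If $q$ is not looping, then $\Lambda_q^+$ is disjoint from $R$, so $I(\Lambda_q^+)$ fails and $J(q)$ has value $0$. In either case $q$ is bad, and hence $q \in W$.
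\end{proof}

\section{From evaluations to strategy profiles}\label{sec:forest}
Both of our upper bounds are instances of one combinatorial statement.

\begin{definition}
A \emph{coloured forest} consists of a finite linear order $(O,\leq)$ and, for each $h \in \{0,1\}^*$, a non-empty set $\ch(h) \subseteq \{h0,h1\}$ of \emph{children}, a total preorder $\preceq_h$ on $O$, and possibly a \emph{colour} in $O$. Paths and branches only use the edges given by $\ch$. We require:
\begin{description}
\item[(F1)] From every node, some path leads to a coloured node.
\item[(F2)] At every coloured node, $\preceq_h$ is either $\leq$ (a \emph{max node}) or $\geq$ (a \emph{min node}).
\end{description}
A \emph{cell} is a maximal connected set of coloured nodes of one colour. Its \emph{exits} are the children of its nodes that lie outside of it. A \emph{solution} assigns to each $h$ a child $\sigma(h) \in \ch(h)$ and a label $\ell(h) \in O$ such that:
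\begin{description}
\item[(S1)] $\ell(\sigma(h)) = \ell(h)$, and $\ell(c) \preceq_h \ell(h)$ for all $c \in \ch(h)$.
\item[(S2)] Every infinite branch that follows $\sigma$ contains infinitely many coloured nodes.
\item[(S3)] If an infinite branch lies in a cell of colour $j$ and follows $\sigma$ at all max nodes, then $\ell \leq j$ along it. If it follows $\sigma$ at all min nodes instead, then $\ell \geq j$ along it.
\end{description}
\end{definition}

A colour stands for the outcome of staying in a cell forever. The three conditions together imply:
\begin{description}
\item[(S4)] If the $\sigma$-play from $h$ is eventually uncoloured or eventually of one colour, then it ends in a cell of colour $\ell(h)$.
\end{description}

We find solutions by eliminating impossible labels. This method goes back to \cite{flesch}, see also \cite{fp}. Conditions (G2) and (G3) below are adapted from the invariants used in \cite{flesch} and by \name{Bruy\`ere}, \name{Le Roux}, \name{Pauly} and \name{Raskin} \cite{blpr}.

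\begin{theorem}\label{thm:forest}
Let fixed arithmetical formulas define a coloured forest from a parameter. Then the problem of finding a solution, given the parameter, is Weihrauch reducible to $\BI$.
\end{theorem}
\begin{proof}
\emph{The arena.} A \emph{plan at $h$} consists of a finite subtree $F$ with root $h$, labels $\ell$ on $F$, and choices $\sigma$ at the inner nodes of $F$. The root is an inner node, and an inner node has all its children in $F$. The remaining nodes form the \emph{frontier}. We demand (S1) at all inner nodes, as well as the following:
\begin{description}
\item[(P1)] If $h$ is uncoloured, the path from $h$ along $\sigma$ to the frontier contains a coloured node.
\item[(P2)] Suppose that $h$ lies in a cell $K$ of colour $j$. If $\ell(h) > j$, then every path from $h$ to the frontier that follows $\sigma$ at the max nodes of $K$ contains a node outside of $K$. If $\ell(h) < j$, the same holds with min nodes in place of max nodes.
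\end{description}
Let $Q = \{0,1\}^* \times O$. Each plan at $h$ contributes to $M(h,\ell(h))$ the move $\{(f,\ell(f)) \mid f \text{ in the frontier}\}$. We view subsets of $Q$ as maps $\lambda$ from nodes to subsets of $O$. So $o \in \Phi(\lambda)(h)$ iff some plan at $h$ has root label $o$ and takes its frontier labels from $\lambda$.

\emph{The invariant.} Say that $h$ \emph{tolerates} $o$ (with respect to $\lambda$) if for each $c \in \ch(h)$ there is $o' \in \lambda(c)$ with $o' \preceq_h o$. Call a path $h_0,\dots,h_k$ \emph{nested} if $\lambda(h_0) \supseteq \dots \supseteq \lambda(h_k)$.

Let $K$ be a cell of colour $j$, and let $s$ map its exits to $O$. Consider the zero-sum game in which a maximizer moves at the max nodes of $K$ and a minimizer at the min nodes. It pays $s(e)$ on reaching an exit $e$, and $j$ if the play stays in $K$. Let $\val_s(h)$ be its value from $h$, with $\val_s(e) = s(e)$ at exits. The value exists by open determinacy, and at each node of $K$ it is the maximum or minimum of the values of the children. By K\H{o}nig's lemma, for $t > j$ we have $\val_s(h) \geq t$ iff the maximizer can force an exit $e$ with $s(e) \geq t$ in a bounded number of steps. The dual statement holds for $t < j$.

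Call $\lambda$ \emph{good} if the following hold:
\begin{description}
\item[(G1)] $\Phi(\lambda) \subseteq \lambda$, and all $\lambda(h)$ are non-empty.
\item[(G2)] If $h$ is uncoloured, $c \in \ch(h)$, and $h$ tolerates $o \in \lambda(c)$, then $o \in \lambda(h)$.
\item[(G3)] From every node, some nested path leads to a coloured node.
\item[(G4)] If $K$ is a cell and $s(e) \in \lambda(e)$ for all its exits, then $\val_s(h) \in \lambda(h)$ for all $h \in K$.
\end{description}
Goodness is arithmetical. Only (G4) needs comment. The admissible $s$ form a compact space, in which $\{s \mid \val_s(h) = o\}$ is the intersection of an open and a closed set. So the non-emptiness of this set is arithmetical by K\H{o}nig's lemma.

The full set $Q$ is good by (F1). We check the other two requirements on an invariant.

\emph{If $\lambda$ is good, then so is $\mu = \Phi(\lambda)$.} From $\mu \subseteq \lambda$ we get $\Phi(\mu) \subseteq \mu$. Next we observe:
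\begin{itemize}
\item[$(*)$] If $h$ is uncoloured, $c \in \ch(h)$, and $h$ tolerates $o \in \mu(c)$ with respect to $\lambda$, then $o \in \mu(h)$.
\end{itemize}
Indeed, put $h$ on top of a plan witnessing $o \in \mu(c)$, with $\sigma(h) = c$ and $\ell(h) = o$. Add the other child of $h$, if there is one, to the frontier, with a label from $\lambda$ that is $\preceq_h o$. Condition (P1) holds because $c$ is coloured or its plan satisfies (P1). As tolerance with respect to $\mu$ implies tolerance with respect to $\lambda$, we obtain (G2) for $\mu$.

Now let $h$ lie in a cell $K$ of colour $j$, and let $s$ select from $\lambda$ at the exits. We show that $\val_s(h) \in \mu(h)$. This gives (G4) for $\mu$, and shows that $\mu$ is non-empty at coloured nodes. Label $K$ and its exits by $\val_s$. These labels lie in $\lambda$ by (G4). If $\val_s(h) = j$, then $h$ with its children forms a plan.

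Suppose that $\val_s(h) > j$, the remaining case being symmetric. For $f \in K$ with $\val_s(f) > j$, let $n(f)$ be the least number of steps in which the maximizer can force an exit worth at least $\val_s(f)$. If such an $f$ is a max node, let $\sigma(f)$ be a first move achieving this. At all other nodes of $K$, let $\sigma$ choose any child of the same value. Along a path from $h$ inside $K$ that follows $\sigma$ at the max nodes, each step either increases $\val_s$, or keeps it and decreases $n$. By K\H{o}nig's lemma, all these paths reach an exit within some fixed number $N$ of steps. Cutting the tree with root $h$ at the exits and at depth $N$ yields the required plan.

It remains to prove (G3) for $\mu$, which then also gives non-emptiness at uncoloured nodes. Call an edge from an uncoloured node $f$ to a child $c$ \emph{safe} if $f$ tolerates all of $\lambda(c)$ with respect to $\lambda$. For a safe edge, $\lambda(c) \subseteq \lambda(f)$ by (G2), and $\mu(c) \subseteq \mu(f)$ by $(*)$. So it suffices to find a path of safe edges from each $h$ to a coloured node. We use induction on $|\lambda(h)|$.

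Take a $\lambda$-nested path from $h$, up to its first coloured node. If all its edges are safe, we are done. Otherwise, let the first unsafe edge lead from $f$ to $c$. Then some $o \in \lambda(c) \subseteq \lambda(f)$ is not tolerated by $f$. Choose $c^* \in \ch(f)$ such that the $\preceq_f$-minimum of $\lambda(c^*)$ is as large as possible. The edge from $f$ to $c^*$ is safe. Hence $\lambda(c^*) \subseteq \lambda(f) \setminus \{o\} \subsetneq \lambda(h)$, and we can continue from $c^*$ by the induction hypothesis.

\emph{If $\lambda$ is the intersection of a non-empty chain of good $\lambda_i$, then $\lambda$ is good.} As $O$ is finite, for each $h$ there is some $i$ with $\lambda(h) = \lambda_i(h)$. In particular, $\lambda(h) \neq \emptyset$. The rest of (G1) follows from the monotonicity of $\Phi$. The hypotheses of (G2) and (G4) for $\lambda$ imply those for each $\lambda_i$, so these conditions are inherited as well.

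For (G3) we use induction on $|\lambda(h)|$. Choose $i$ with $\lambda(h) = \lambda_i(h)$, and a $\lambda_i$-nested path $h = h_0,\dots,h_k$ to a coloured node. If $\lambda$ and $\lambda_i$ agree along it, we are done. Otherwise, let $h_t$ be the first node where they differ. Then $t \geq 1$ and
\[\lambda(h_t) \subsetneq \lambda_i(h_t) \subseteq \lambda_i(h_{t-1}) = \lambda(h_{t-1}) \subseteq \lambda(h),\]
so we can continue from $h_t$ by the induction hypothesis.

\emph{Assembling a solution.} Every good $\lambda$ meets each of the finite sets $\{h\} \times O$. By Lemma \ref{lem:invariant}, one call to $\BI$ lets us enumerate some $W \subseteq \Phi(W)$ that meets all of them. The same call provides enough jumps of the parameter to decide the structure of the forest.

At each root $h$ of the forest, search for some $(h,o) \in W$, and for a plan at $h$ with root label $o$ whose labelled frontier lies in $W$. Continue in the same way at each frontier node, keeping its label. Every node becomes an inner node of exactly one plan. So this computes $\sigma$ and $\ell$ everywhere, and (S1) holds.

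An infinite branch passes through the roots of infinitely many plans. Hence (P1) gives (S2). Now let a branch lie in a cell of colour $j$ and follow $\sigma$ at the max nodes. By (S1), $\ell$ is non-decreasing along it. By (P2), $\ell \leq j$ at each root of a plan on it. Thus $\ell \leq j$ along the entire branch. The dual argument completes the proof of (S3).
\end{proof}

\section{Games with semicontinuous payoffs}\label{sec:lsc}
We start with the lower bound. As in \cite{lp-weihrauch}, a player names a number by waiting. In an antagonistic game, a player who waits forever has to lose to the other, and each alternation then costs a level of the difference hierarchy. With the bargaining pattern, endless waiting can be bad for both players, and the alternations become free.

\begin{lemma}\label{lem:lower}
Let $z \prec_a y \prec_a x$ and $z \prec_b x \prec_b y$. From a formula we can compute a game between $a$ and $b$ with outcomes $x,y,z$ and open sets $v^{-1}(x)$, $v^{-1}(y)$, such that every SPE uniformly yields an evaluation of the formula.
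\end{lemma}
\begin{proof}
Represent the root of the formula by the empty history. If $w$ is represented by $e(w)$, represent its child $wn$ by $e(w)0^{n+1}1$.
\begin{itemize}
\item If $w$ is a leaf marked $1$, all plays through $e(w)$ have outcome $x$. If it is marked $0$, they have outcome $y$.
\item If $w$ is a $\vee$-node, then $a$ owns all nodes $e(w)0^k$, and the plays through $e(w)1$ have outcome $y$.
\item If $w$ is a $\wedge$-node, then $b$ owns all nodes $e(w)0^k$, and the plays through $e(w)1$ have outcome $x$.
\end{itemize}
All other plays have outcome $z$, and all other nodes belong to $a$.

Let $\sigma$ be an SPE. The $\sigma$-play from $e(w)$ never has outcome $z$. This is clear at leaves, and elsewhere the owner of $e(w)$ could improve on $z$ by moving to $e(w)1$. Put $\ell(w) = 1$ if the outcome is $x$, and $\ell(w) = 0$ if it is $y$. Both events are open, so we can compute $\ell$.

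The values at the leaves are correct. Let $w$ be a $\vee$-node. If $\ell(wn) = 1$, then $a$ obtains her best outcome by moving from $e(w)$ to $e(wn)$, so $\ell(w) = 1$. Conversely, let $\ell(w) = 1$. The $\sigma$-play from $e(w)$ then avoids $e(w)1$ and differs from $e(w)0^\N$. So it passes through some $e(wn)$, and $\ell(wn) = 1$. The $\wedge$-nodes are symmetric.
\end{proof}

For the upper bound we pass to payoffs. Let $u_a(p)$ be the number of indifference classes of $a$ strictly below $v(p)$. Given an $\Op$-game, let $\gamma_a(h)$ be the largest $k$ such that a prefix of $h$ is enumerated into the open set $\{u_a \geq k\}$ within $|h|$ steps, or $0$ if there is none. Then $\gamma = (\gamma_a)_{a \in A}$ takes values in some $\{0,\dots,m\}^A$, is non-decreasing along plays, and satisfies
\begin{equation}\label{eq:lsc}
u_a(p) = \max_n \gamma_a(p_{\leq n}).
\end{equation}

\begin{theorem}\label{thm:lsc}
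$\spe_\Op \equivW \spe^{\varepsilon}_{\mathrm{lsc}} \equivW \BI$.
\end{theorem}
\begin{proof}
\begin{description}
\item[$\BI \leqW \spe_\Op$ and $\BI \leqW \spe^{\varepsilon}_{\mathrm{lsc}}$] The game in Lemma \ref{lem:lower} has open upper sets. With the payoffs $x = (1,\frac12)$, $y = (\frac12,1)$ and $z = (0,0)$, each of its $\frac13$-SPEs is an SPE.

\item[$\spe^{\varepsilon}_{\mathrm{lsc}} \leqW \spe_\Op$] The payoffs $\lceil u_a / \varepsilon \rceil$ have finite range and open upper sets. An SPE for them is an $\varepsilon$-SPE of the given game.

\item[$\spe_\Op \leqW \BI$] We define a coloured forest on the full binary tree, using $\{0,\dots,m\}^A$ with any linear order as its set of labels. If $\gamma$ is constant on the extensions of $h$, then $h$ is a max node of colour $\gamma(h)$. Otherwise $h$ is uncoloured, and $\preceq_h$ compares the coordinate $d(h)$. Any extension of $h$ that maximizes $\sum_a \gamma_a$ is coloured, so (F1) holds. Theorem \ref{thm:forest} provides a solution $(\sigma,\ell)$.

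The cells have no exits. So by (S4), the $\sigma$-play from $h$ reaches a cell and has the payoff vector $\ell(h)$. In particular, $\ell$ is constant on each cell, and $\gamma_a(h) \leq \ell_a(h)$ for all $a$ and $h$. Let $p$ be a deviation of $a$ at $h$. By (S1), $\ell_a$ does not increase along $p$ from $h$ on. For large $n$ we thus have
\[u_a(p) = \gamma_a(p_{\leq n}) \leq \ell_a(p_{\leq n}) \leq \ell_a(h).\]
Hence $\sigma$ is an SPE. \qedhere
\end{description}
\end{proof}

The upper bound also holds if the players choose from $\N$ instead of $\{0,1\}$. Replace the action $n$ by the moves $0^n1$ of the same player, and keep $\gamma$ constant until the $1$ is played. Take the SPE constructed above, and change it to play $1$ at all coloured nodes, which affects no payoff. Every $\sigma$-play now contains infinitely many $1$s. So $\sigma$ translates into a profile of the original game. Deviations from that profile translate back with the same payoffs, so it is an SPE.

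\begin{corollary}\label{cor:hyp}
There is a computable two-player $\Op$-game with three outcomes in which every SPE computes every hyperarithmetical set. It has an SPE, but no hyperarithmetical one. Moreover, no Borel map selects an SPE for all two-player $\Op$-games with three outcomes.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:lower} to the formula from Proposition \ref{prop:position}. A Borel selection would be $\Delta^1_1$ in some parameter $Z$. It would assign to each $Z$-computable game an SPE that is hyperarithmetical in $Z$, contradicting the relativized construction.
\end{proof}

In second-order arithmetic, we code a game with finitely many players and finite-range lower semicontinuous payoffs by $d$ and a bounded non-decreasing $\gamma$, with the payoffs given by \eqref{eq:lsc}.

\begin{theorem}\label{thm:atr}
The following are equivalent over $\ACA$:
\begin{enumerate}
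\item $\ATR$.
\item Every formula has an evaluation.
\item Every game on $\N^*$ or $\{0,1\}^*$ with finitely many players and finite-range lower semicontinuous payoffs has an SPE.
\item Every such game on $\{0,1\}^*$ with two players and three outcomes has an SPE.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication from 1 to 2 is an instance of Avigad's theorem. For the converse, observe that the proof of \eqref{eq:compare} builds a path by recursion from a given path and an evaluation. It is therefore available in $\ACA$, and yields $\Sigma^1_1$-separation.

For the implication from 2 to 3, follow the proofs of Lemma \ref{lem:invariant}, Theorem \ref{thm:forest} and Theorem \ref{thm:lsc}, and the remark after the latter. We use a single evaluation. The cells have no exits, so $\val_s$ is just the colour $j$, and (G4) says that $j \in \lambda(h)$. All sets we form are arithmetical in the game and the evaluation. All inductions are over natural numbers, namely the length of a chain or the size of a finite set, and concern arithmetical statements. Thus the argument goes through in $\ACA$.

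Clearly 3 implies 4. Finally, 4 implies 2 by Lemma \ref{lem:lower}, whose proof needs only arithmetical comprehension.
\end{proof}

\name{Purves} and \name{Sudderth} \cite{purves} proved the counterpart of the theorem in \cite{flesch} for upper semicontinuous payoffs. On the binary tree, it is much simpler computationally.

\begin{proposition}
$\spe_\Cl \leqW \lim$.
\end{proposition}
\begin{proof}
Call a play \emph{ideal for $h$} if it passes through $h$ and is best for every player among the plays through $h$. For each payoff vector $t$, the set $\{p \mid u(p) \geq t\}$ is closed. So the jump of the input decides whether $h$ has an ideal play, and computes one if it does. Every play is ideal for all its sufficiently long prefixes, as it avoids the closed sets on which some player gets more.

Start at the root, and cut each branch at its first node that has an ideal play. The resulting tree is finite by K\H{o}nig's lemma. Follow an ideal play from each of its leaves, and use backward induction on the finite tree. Restart the construction at every child that leaves one of the chosen ideal plays. No deviation at a node of an ideal play is profitable. A deviation at a node of a finite tree passes through one of its leaves, and earns at most the payoff of the ideal play there. So it is not profitable either.
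\end{proof}

\section{Linear preferences with concrete pointclasses}\label{sec:linear}
Consider a game with linear preferences that contain neither the killer nor an infinite ascending chain, and take the blocks from Fact \ref{fact:blocks}. Each block is finite, since a block with more than one element has neither infinite ascending nor infinite descending chains. Fix a linear order $\leq$ on $O$ that agrees on each block with one of the preferences.

For each node $h$ there is a highest block $\beta(h)$ containing the outcome of a play through $h$. Let
\[\ch(h) = \{c \in \{h0,h1\} \mid \beta(c) = \beta(h)\}.\]
These sets are non-empty, and they split $\{0,1\}^*$ into trees on which $\beta$ is constant. A play through $h$ with outcome in $\beta(h)$ stays in the tree of $h$. Any other play through $h$ is worse for every player. Call $h$ a \emph{max node} if its owner orders $\beta(h)$ by $\leq$, and a \emph{min node} otherwise.

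A \emph{reference profile} is a profile $\rho$ such that for every $h$, the $\rho$-play from $h$ has its outcome in $\beta(h)$. To get one, go through the nodes in order of length. Whenever $\rho$ is still undefined at $h$, it is undefined at all extensions of $h$, and we let it follow some play through $h$ with outcome in $\beta(h)$.

We first settle existence. The idea is to blame each play with a bad outcome on one of two teams, in such a way that either team can avoid the blame.

\begin{theorem}\label{thm:borel}
For a family of linear preferences, with arbitrary sets of players and outcomes, the following are equivalent:
\begin{enumerate}
\item Every game with these preferences in which all sets $v^{-1}(o)$ are Borel has an SPE.
\item The preferences contain neither an infinite ascending chain nor the killer.
\end{enumerate}
\end{theorem}
\begin{proof}
The necessity of 2 is known \cite{leroux}. Given an ascending chain $(o_n)_{n \in \N}$ for some player, let her own all nodes, and give $o_n$ to the plays through $0^n1$ and $o_0$ to $0^\N$. Given the killer, let $a$ and $b$ alternately have the option to stop with outcome $y$ and $z$ respectively, and let the outcome be $x$ if nobody stops. This game has no SPE \cite{solan,leroux}.

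Now assume 2, and fix a reference profile $\rho$. Let $T$ be one of the trees defined above, and let $B$ be its block. We define an antagonistic game starting at the root of $T$. A maximizer moves at the max nodes and a minimizer at the min nodes. The outcomes are $B \cup \{-\infty,+\infty\}$, and a play $p$ receives
\begin{itemize}
\item $v(p)$, if $v(p) \in B$;
\item $-\infty$, if $p$ leaves $T$ by a move at a max node, and $+\infty$, if it does so at a min node;
\item in the remaining case, $-\infty$ if $p$ departs from $\rho$ at infinitely many max nodes, and $+\infty$ otherwise.
\end{itemize}
This game is Borel and has finitely many outcomes. By Fact \ref{fact:antagonistic} it has an SPE $\sigma_T$.

Let $h \in T$. If the maximizer follows $\rho$ from $h$ on, she does not leave $T$ and departs from $\rho$ only finitely often. So the outcome is not $-\infty$. If the minimizer follows $\rho$ from $h$ on, the outcome is not $+\infty$. For otherwise the play would stay in $T$ and depart from $\rho$ only finitely often at nodes of either kind. It would then be the $\rho$-play from some node of $T$, and its outcome would lie in $B$. As $\sigma_T$ is an SPE, it follows that the $\sigma_T$-play from every $h \in T$ has its outcome in $B$, and thus stays in $T$.

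Let $\sigma$ agree with $\sigma_T$ on each $T$. Consider a deviation of a player $a$ at $h \in T$. If its outcome is outside of $B$, it is not profitable. Otherwise it stays in $T$. The nodes of $a$ in $T$ are all of the same kind, so it is then a deviation of her team in the antagonistic game, and again not profitable.
\end{proof}

The antagonistic games in this proof have $\Pi^0_2$-conditions even if the given game is open. For the Weihrauch degree we therefore return to coloured forests.

\begin{lemma}\label{lem:delta}
If the finite family $P$ of linear preferences does not contain the killer, then $\spe^P_{\Delta^0_2} \leqW \BI$.
\end{lemma}
\begin{proof}
From the input we obtain closed sets $C_i$ covering $\Cantor$, and outcomes $o_i$ such that $v$ is constantly $o_i$ on $C_i$. Let $g(h) = o_i$ for the least $i$ such that no prefix of $h$ is removed from $C_i$ within $|h|$ steps. Then $g(p_{\leq n})$ is eventually equal to $v(p)$ for each play $p$. An outcome $o$ is attained by a play through $h$ iff some extension of $h$ starts an infinite path on which $g$ is constantly $o$. So $\beta$ is arithmetical in the input, by K\H{o}nig's lemma.

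Use the forest given by $\ch$, with $\preceq_h$ equal to $\leq$ at max nodes and to $\geq$ at min nodes. Give $h$ the colour $g(h)$ if $g(h) \in \beta(h)$, and no colour otherwise. A play through $h$ with outcome in $\beta(h)$ witnesses (F1). Let $(\sigma,\ell)$ be a solution provided by Theorem \ref{thm:forest}. Every branch is eventually uncoloured or eventually of one colour. So by (S4), the $\sigma$-play from $h$ has the outcome $\ell(h) \in \beta(h)$.

Let $p$ be a deviation of $a$ at $h$. We may assume that $v(p) \in \beta(h)$. Then $p$ stays in the tree of $h$, and ends in a cell of colour $v(p)$. Suppose that $a$ does not order $\beta(h)$ by $\leq$, the other case being symmetric. Then $p$ follows $\sigma$ at all max nodes from $h$ on. By (S1) and (S3), we have $\ell(h) \leq \ell(p_{\leq n}) \leq v(p)$ for large $n$. So $a$ gains nothing.
\end{proof}

\begin{theorem}\label{thm:trichotomy}
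Let $P$ be a family of linear preferences of finitely many players over finitely many outcomes, and let $n \geq 1$.
\begin{enumerate}
\item If $P$ contains the killer, then some $\E_1$-game with preferences $P$ has no SPE.
\item If $P$ contains the bargaining pattern but not the killer, then
\[\spe^P_{\Op} \equivW \spe^P_{\E_n} \equivW \spe^P_{\Delta^0_2} \equivW \BI.\]
\item If $P$ contains neither pattern, then $\spe^P_{\E_n} \leqW \lim^{(n)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For 1, take the stopping game from the proof of Theorem \ref{thm:borel}. There $v^{-1}(y)$ and $v^{-1}(z)$ are open, so every set of outcomes has an open or closed preimage.

For 2, we have $\spe^P_\Op \leqW \spe^P_{\E_n} \leqW \spe^P_{\Delta^0_2} \leqW \BI$ by Lemma \ref{lem:delta}. Let $a,b,x,y,z$ form the bargaining pattern. As $a$ and $b$ disagree about $x$ and $y$, these outcomes lie in one block, on which the two preferences are inverse. Both players rank $z$ below $y$, so $z$ lies in a lower block. Hence every player ranks $z$ below $x$ and $y$. The games of Lemma \ref{lem:lower} are therefore $\Op$-games for $P$, and $\BI \leqW \spe^P_\Op$.

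For 3, note that all blocks except the lowest block $B$ are singletons. Otherwise two outcomes from a higher block would form the bargaining pattern with an outcome from $B$. The union of all blocks from a given one upwards corresponds to an upper set of the game. One jump decides whether an open or closed set contains a play through $h$, and computes such a play if it does. Two jumps do the same for $\Sigma^0_2$-sets. So $\lim^{(n)}$ computes $\beta$ and a reference profile $\rho$.

In parallel, replace every outcome outside of $B$ by the $\leq$-greatest element of $B$, and merge the players into two teams according to their order on $B$. The upper sets of this antagonistic game are upper sets of the given game or their complements. So we can find an SPE $\sigma'$ of it using $\spe^{ap}_{\E_n} \equivW \lim^{(n)}$.

Play $\sigma'$ at the nodes with $\beta(h) = B$, and $\rho$ elsewhere. In a subgame of the first kind no outcome was replaced, and each deviation of a player is a deviation of her team. From any other node, $\rho$ leads to the best attainable outcome for all players. Thus we have an SPE.
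\end{proof}

\section{Conclusions and Outlook}
By the standard proposed in \cite{lp-weihrauch}, subgame perfection and Nash equilibrium behave very differently. The game in Corollary \ref{cor:hyp} has open upper sets and a limit-computable Nash equilibrium, yet no hyperarithmetical procedure finds a subgame-perfect one. Theorem \ref{thm:trichotomy} attributes this to the preferences rather than to the topology. Once the bargaining pattern is present and the killer is absent, moving from open sets to all of $\Delta^0_2$ has no further effect on the degree. By Theorem \ref{thm:lsc}, neither does moving from two players to many in games with open upper sets. The situation resembles that of K\H{o}nig's duality theorem, where \name{Aharoni}, \name{Magidor} and \name{Shore} \cite{ams} found a computable graph whose K\H{o}nig covers all compute every hyperarithmetical set.

We have placed $\BI$ strictly between $\UC_\Baire$ and $\C_\Baire$, and below $\FP$, but we have not identified it with a previously named degree. In particular, we do not know whether $\FP \leqW \BI$. Lemma \ref{lem:invariant} only enumerates a set $W \subseteq \Phi(W)$, whereas $\FP$ asks us to decide a fixed point. The lemma itself does not mention equilibria, and may apply to other theorems that are proved by transfinite elimination.

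Theorem \ref{thm:borel} makes $\spe^P_\Gamma$ a total problem for every Borel pointclass $\Gamma$ whenever $P$ avoids the killer. Its degree beyond $\Delta^0_2$ remains to be determined. For preferences with ties, \name{Le Roux} \cite{leroux} showed that his characterization for $\Delta^0_2$-games survives for two players but fails for three. Whether the two-player result extends to Borel games is left open here.

\end{document}
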